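\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\newcommand{\+}{\protect\nobreakdash-}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{\mathsf{Fil}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sK}{\mathsf K}
\newcommand{\sP}{\mathsf P}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Pro}{\mathsf{Pro}}
\newcommand{\Flat}{\mathsf{Flat}}
\newcommand{\Modr}{{\operatorname{\mathsf{Mod--}}}}
\newcommand{\boZ}{\mathbb Z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
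\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{exs}[thm]{Examples}

\begin{document}

\title[Periodicity in locally $\kappa$-coherent exact categories]
{Periodicity theorems for \\ locally $\kappa$-coherent exact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Positselski proved two periodicity theorems for locally
$\aleph_0$\+coherent exact categories.
 We study them for an arbitrary regular cardinal~$\kappa$.
 The first one (fp\+projective periodicity) holds for all~$\kappa$
when transfinite compositions of admissible monomorphisms exist.
 This assumption cannot be dropped, and under natural exactness
conditions periodicity characterizes local $\kappa$\+coherence.
 The second one (cotorsion periodicity), for categories with
coproducts, holds for $\kappa<\aleph_\omega$, and it holds for
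all~$\kappa$ if $0^\sharp$ does not exist.
 It fails over a commutative domain for every regular~$\kappa$ above
a strongly compact cardinal.
 So its validity for all~$\kappa$ is independent of ZFC, relative to
the consistency of such a cardinal.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

 An object $M$ of an exact category is \emph{periodic} with respect
to a class of objects if there is a short exact sequence
$0\rarrow M\rarrow L\rarrow M\rarrow0$ with $L$ in that class.
 A flat module that is periodic with respect to the projective modules
is projective~\cite{BG,Neem}.
 A module that is periodic with respect to the cotorsion modules is
cotorsion~\cite{BCE}, and the same goes for fp\+projective modules
over a coherent ring~\cite{SarSt}.

 Positselski~\cite{Plce} found a common setting for these results.
 For a regular cardinal~$\kappa$, he calls an exact structure on
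a $\kappa$\+accessible additive category $\sC$ \emph{locally
$\kappa$\+coherent} if its short exact sequences are exactly
the $\kappa$\+directed colimits of short exact sequences in
the subcategory $\sC_{<\kappa}$ of $\kappa$\+presentable objects.
 The foundations are developed in~\cite{Plce} for all~$\kappa$, but
the two main results, the periodicity theorems~\cite[Theorems~7.1
and~7.6]{Plce}, concern $\kappa=\aleph_0$ only.
 Their proofs embed $\sC$ into a Grothendieck category as a subcategory
closed under directed colimits.
 For uncountable~$\kappa$, directed colimits in $\sC$ may fail to be
exact, or even to exist.
 In this paper we ask whether the two theorems hold for
all~$\kappa$, and obtain two different answers.

 The first theorem is about the class $\sP$ of direct summands of
objects filtered by $\kappa$\+presentable ones.
 In Theorem~\ref{first-theorem} we show that every $\sP$\+periodic
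object belongs to~$\sP$, for any~$\kappa$, as long as transfinite
compositions of admissible monomorphisms exist in~$\sC$.
 They need not be monomorphisms.
 This assumption is automatic for $\kappa=\aleph_0$, and
Example~\ref{no-colimits-example} shows that it cannot be omitted for
any uncountable~$\kappa$.
 Theorem~\ref{converse-theorem} is a converse.
 For instance, an exact structure with exact directed colimits on
a finitely accessible category satisfies the first periodicity theorem
\emph{if and only if} it is locally coherent.

 The second theorem is about the right Ext\+orthogonal class $\sD$
of $\sC$ in an ambient exact category.
 It says that a $\sD$\+periodic object orthogonal to $\sC_{<\kappa}$
is orthogonal to all of~$\sC$.
 Our main result, Theorem~\ref{second-theorem}, proves this for
categories $\sC$ with coproducts in two cases: for all
$\kappa<\aleph_\omega$ in ZFC, and for \emph{all} regular~$\kappa$ if
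$0^\sharp$ does not exist (for example, if $V=L$).
 Some set-theoretic assumption is needed here.
 By Theorem~\ref{failure-theorem}, if $\kappa$~is at least as large as
a strongly compact cardinal, then the assertion fails for
the $\kappa$\+directed colimits of projective modules over
a commutative domain.
 Thus the second periodicity theorem for all~$\kappa$ is independent
of ZFC, relative to a strongly compact cardinal.
 We do not know whether ZFC proves the case $\kappa=\aleph_{\omega+1}$.

 Let us compare these results with earlier work.
 Versions of the first theorem for uncountable~$\kappa$ were obtained
in~\cite[Remark~4.11]{BHP} for Grothendieck categories and
in~\cite[Theorem~A]{Pgen} for their deconstructible subcategories;
see~\cite{KG} for recent related results about modules.
 The converse is known for locally finitely presentable abelian
categories~\cite[Corollary~4.6]{BHP}.
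 The versions of the second theorem in~\cite{BCE,PS}
and~\cite[Theorem~B]{Pgen} need $\sC$ to be closed under all directed
colimits.
 For uncountable~$\kappa$, the closest result is due to
Cort\'es-Izurdiaga and \v Saroch~\cite{CS}: all
$\kappa$\+pure-injective modules are pure-injective if
$\kappa=\aleph_1$ or $0^\sharp$ does not exist.
 Combined with~\cite[Corollary~5.5]{Sto}, this settles the case of
the $\kappa$\+pure exact structure on a module category under either
of these two assumptions.

 Here is how set theory enters.
 The proof of cotorsion periodicity in~\cite{BCE} builds a directed
colimit out of colimits of smooth chains.
 If the original colimit is $\kappa$\+directed, the intermediate terms
of cofinality less than~$\kappa$ may leave~$\sC$.
 For $\kappa=\aleph_n$, they remain within resolution dimension~$n$
of it.
 For larger~$\kappa$, we use Jensen's square principle twice: to show
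that colimits over a product of two chains stay orthogonal to~$\sD$,
and to arrange that no other intermediate terms occur.

\Section{Cell Decompositions of Filtered Objects}
\label{cells-secn}

 Throughout the paper, $\kappa$~is an infinite regular cardinal, and
a set is called \emph{small} if its cardinality is less than~$\kappa$.
 We follow the terminology of~\cite{Plce}.
 Short exact sequences in an exact category are the admissible ones,
and a complex is \emph{acyclic} if it is spliced from such sequences.
 A chain indexed by an ordinal is \emph{smooth} if its term at each
limit ordinal is the colimit of the preceding terms.
 We say that \emph{transfinite compositions of admissible monomorphisms
exist} if every smooth chain whose successor morphisms are admissible
monomorphisms has a colimit.
 This implies that coproducts exist.
 The class $\Fil(\sE)$ consists of the colimits of such chains that
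start from zero and have successive cokernels in a class~$\sE$.
 We write $\sE^{\perp_1}$ and ${}^{\perp_1}\sE$ for the right and left
$\Ext^1$\+orthogonal classes.

 Let $\sC$ be a locally $\kappa$\+coherent exact category and
$\sE=\sC_{<\kappa}$.
 We will use the following facts from~\cite{Plce}.
\begin{enumerate}
\item[(F1)] The subcategory $\sE$ is closed under extensions.
 Restriction to $\sE$ is a bijection between the locally
$\kappa$\+coherent exact structures on the additive category $\sC$ and
the exact structures on~$\sE$ \cite[Proposition~1.4 and
Theorem~2.7]{Plce}.
\item[(F2)] Every short exact sequence $0\to X\to Y\to S\to0$ with
$S\in\sE$ is a pushout of a short exact sequence $0\to U\to V\to S\to0$
in~$\sE$ \cite[proof of Proposition~1.6]{Plce}.
\item[(F3)] The \emph{$\kappa$\+pure} sequences, that is,
the $\kappa$\+directed colimits of split short exact sequences,
are exact.
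 If $\sC$ has coproducts, then every object is a $\kappa$\+pure
quotient of a coproduct of objects from~$\sE$ \cite[Lemma~1.2 and
Proposition~4.2]{Plce}.
\end{enumerate}

 In the rest of this section, assume that transfinite compositions of
admissible monomorphisms exist in~$\sC$.
 We need a substitute for the Hill lemma~\cite{Sto0}.
 The construction below is a form of the fat small object argument of
Makkai, Rosick\'y, and Vok\v r\'\i nek~\cite{MRV}.

 A \emph{cell structure} on an ordinal~$\tau$ assigns to every
$\alpha<\tau$ a short exact sequence $0\to U_\alpha\to V_\alpha\to
S_\alpha\to0$ in $\sE$, a small closed subset $s_\alpha\subset\alpha$,
and a morphism $a_\alpha\colon U_\alpha\rarrow P_{s_\alpha}$.
 The terms used here are defined simultaneously, by recursion.
 A subset $T\subset\tau$ is \emph{closed} if $s_\beta\subset T$ for
all $\beta\in T$.
 For a closed subset $T$, the object $P_T$ is defined by the following
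universal property.
 A morphism $P_T\rarrow X$ is a family of morphisms
$(f_\beta\colon V_\beta\to X)_{\beta\in T}$ that is \emph{compatible},
in the sense that
$$
 f_\beta|_{U_\beta}=f_{s_\beta}\circ a_\beta
 \qquad\text{for all $\beta\in T$},
$$
where $f_{s_\beta}\colon P_{s_\beta}\rarrow X$ corresponds to
the subfamily indexed by~$s_\beta$.
 Restriction of families gives morphisms $P_T\rarrow P_{T'}$ for
$T\subset T'$.

\begin{lem} \label{cell-lemma}
\textup{(a)} The objects $P_T$ exist.
 For closed subsets $T\subset T'$, the morphism $P_T\rarrow P_{T'}$ is
a transfinite composition of pushouts of the morphisms
$U_\beta\rarrow V_\beta$, \,$\beta\in T'\setminus T$. \par
\textup{(b)} The assignment $T\longmapsto P_T$ takes directed unions to
colimits, and $P_T\in\sE$ if $T$ is small.
 Every closed subset is the $\kappa$\+directed union of its small
closed subsets. \par
\textup{(c)} Every object of\/ $\Fil(\sE)$ is isomorphic to $P_\tau$
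for some cell structure.
\end{lem}

\begin{proof}
 A compatible family on a directed union of closed subsets is the same
thing as a coherent collection of compatible families on these subsets.
 The closed subsets $T\cup(T'\cap\beta)$, \,$\beta\le\tau$, form
a smooth chain from $T$ to~$T'$.
 Each step either changes nothing or adjoins an element~$\beta$ to
a closed set containing~$s_\beta$.
 By the universal property, the latter amounts to a pushout of
$U_\beta\rarrow V_\beta$.
 This proves~(a); for existence, take $T=\varnothing$.
 Part~(b) follows, because $\sE$ is closed under the existing colimits
of small diagrams~\cite[Proposition~1.16]{AR}, the sets
$s_\beta\cup\{\beta\}$ are small and closed, and unions of closed
subsets are closed.

 For~(c), let $(F_\alpha)_{\alpha\le\tau}$ be a filtration with
cokernels $S_\alpha\in\sE$.
 Suppose that the cell structure is defined below~$\alpha$ and
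$P_\alpha=F_\alpha$.
 By~(F2), the morphism $F_\alpha\rarrow F_{\alpha+1}$ is the pushout of
an admissible monomorphism $U_\alpha\rarrow V_\alpha$ in $\sE$ along
a morphism $U_\alpha\rarrow P_\alpha$.
 By~(b), the latter factors through $P_{s_\alpha}$ for a small closed
subset $s_\alpha\subset\alpha$.
 With these choices, $P_{\alpha+1}=F_{\alpha+1}$.
 At limit ordinals both chains are smooth.
\end{proof}

\begin{lem} \label{complex-lemma}
 Let $\kappa$~be uncountable and $P^\bu$ be a complex with terms
in\/ $\Fil(\sE)$.
 Choose a cell structure for each $P^n$, and let\/ $\Lambda$ be
the disjoint union of the indexing ordinals\/~$\Lambda_n$.
 Then there is a family of subsets of\/ $\Lambda$, called\/
\emph{stable}, with the following properties. \par
\textup{(a)} Unions of stable subsets are stable, and every small
subset is contained in a small stable one. \par
\textup{(b)} For a stable subset $T$, the subsets $T\cap\Lambda_n$ are
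closed, and the corresponding objects $P^n_T$ form a complex
$P^\bu_T$.
 This complex is functorial in $T$, and $P^\bu_\Lambda=P^\bu$.
\end{lem}

\begin{proof}
 By recursion on $\alpha\in\Lambda_n$, we choose a small closed subset
$t_\alpha\subset\Lambda_{n+1}$, containing $t_\beta$ for all
$\beta\in s_\alpha$, and a lifting $d_\alpha\colon V_\alpha\rarrow
P^{n+1}_{t_\alpha}$ of the composition $V_\alpha\rarrow P^n\rarrow
P^{n+1}$.
 We require the family $(d_\beta)_{\beta\in s_\alpha\cup\{\alpha\}}$
to be compatible as a family of morphisms into $P^{n+1}_{t_\alpha}$.
 A lifting exists by Lemma~\ref{cell-lemma}(b).
 The only new compatibility condition is the equality of two morphisms
$U_\alpha\rarrow P^{n+1}_{t_\alpha}$.
 They agree in $P^{n+1}$, so they agree after $t_\alpha$ is enlarged.

 Now, for closed subsets $T\subset\Lambda_n$ and
$T'\subset\Lambda_{n+1}$ with $t_\alpha\subset T'$ for all
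$\alpha\in T$, the morphisms~$d_\alpha$ define a morphism
$P^n_T\rarrow P^{n+1}_{T'}$, natural in the pair $(T,T')$.
 For every $\alpha\in\Lambda_n$, choose a small closed subset
$u_\alpha\subset\Lambda_{n+2}$ that contains $t_\beta$ for all
$\beta\in t_\alpha$ and is so large that the composition
$V_\alpha\rarrow P^{n+1}_{t_\alpha}\rarrow P^{n+2}_{u_\alpha}$ vanishes.
 Call $T\subset\Lambda$ stable if $s_\alpha\cup t_\alpha\cup u_\alpha
\subset T$ for all $\alpha\in T$.
 Then (b)~holds by construction, and (a)~holds because $\kappa$~is
regular and uncountable.
\end{proof}

\Section{The First Periodicity Theorem}

 For a $\kappa$\+accessible exact category $\sC$, we denote by $\sP$
the class of direct summands of objects from $\Fil(\sE)$, where
$\sE=\sC_{<\kappa}$.

\begin{thm} \label{first-theorem}
 Let $\kappa$~be any regular cardinal and\/ $\sC$ be a locally
$\kappa$\+coherent exact category in which transfinite compositions of
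admissible monomorphisms exist.
 Then every acyclic complex with terms in\/ $\sP$ has cocycles
in\/~$\sP$.
 In particular, if\/ $0\rarrow C\rarrow P\rarrow C\rarrow0$ is exact
and $P\in\sP$, then $C\in\sP$.
\end{thm}

 The theorem applies to every locally $\kappa$\+coherent exact
structure on a locally $\kappa$\+presentable additive category.
 We keep its assumptions throughout this section.
 The next lemma is the usual argument of Eklof--Trlifaj and Salce, in
a form that does not need exact colimits
(cf.~\cite[Section~4]{PR}).

\begin{lem} \label{double-orthogonal-lemma}
 One has\/ $\sP={}^{\perp_1}(\sE^{\perp_1})$.
\end{lem}

\begin{proof}
 The inclusion $\subset$ is the Eklof lemma~\cite[Lemma~7.3]{Plce}.
 Given $X\in\sC$, use~(F3) to find a short exact sequence
$0\to K\to Q\to X\to0$, where $Q$ is a coproduct of objects from~$\sE$.
 Build a smooth chain $(K_\alpha)$ with $K_0=K$ in $\kappa$~rounds.
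 In each round, list all the pairs consisting of an admissible
monomorphism $U\rarrow V$ in (a skeleton of) $\sE$ and a morphism from
$U$ to the object built so far, and take the corresponding pushouts one
after another.
 Let $B$ be the colimit.
 Every morphism $U\rarrow B$ factors through an earlier round, so it
extends to~$V$.
 By~(F2), we have $B\in\sE^{\perp_1}$.

 The pushouts $Q\sqcup_KK_\alpha$ form a smooth chain of admissible
monomorphisms with cokernels in~$\sE$.
 Hence $Q'=Q\sqcup_KB\in\Fil(\sE)$.
 If $\Ext^1_\sC(X,B)=0$, then the exact sequence
$0\to B\to Q'\to X\to0$ splits, and $X\in\sP$.
\end{proof}

\begin{prop} \label{hom-acyclic-prop}
 Let $\kappa$~be uncountable, $P^\bu$ be an acyclic complex with terms
in\/ $\sP$, and $B\in\sE^{\perp_1}$.
 Then the complex\/ $\Hom_\sC(P^\bu,B)$ is acyclic.
\end{prop}

\begin{proof}
 Let $Q^n$ be the coproduct of countably many copies of an object of
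$\Fil(\sE)$ having $P^n$ as a direct summand.
 Then $P^n\oplus Q^n\simeq Q^n\in\Fil(\sE)$.
 Adding to $P^\bu$ the contractible complexes $Q^n\rarrow Q^n$, placed
in degrees $n$ and $n+1$, we can assume that all $P^n$ belong
to $\Fil(\sE)$.

 Apply Lemma~\ref{complex-lemma} and put $M(T)=\Hom_\sC(P^\bu_T,B)$
for every stable subset~$T$.
 By Lemma~\ref{cell-lemma}, the restriction maps $M(T')\rarrow M(T)$
are termwise surjective, and $M$ takes directed unions to limits.

 The functor $\Hom_\sC({-},B)$ is exact on~$\sE$.
 Since $\sC$ is a category of ind-objects of $\sE$, the rule
$$
 \varinjlim\nolimits_i S_i\longmapsto(\Hom_\sC(S_i,B))_i
$$
extends it to a contravariant functor from $\sC$ to the abelian category
$\Pro(\Ab)$.
 Local $\kappa$\+coherence implies that the extended functor is exact.
 So it takes $P^\bu$ to an acyclic complex in $\Pro(\Ab)$.
 This means that the inverse systems $H^n(M(T))$, indexed by the small
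stable subsets, are pro-zero.
 As there are only countably many~$n$, we can choose for every small
stable $T$ a small stable $T^+\supset T$ such that
$M(T^+)\rarrow M(T)$ is zero on cohomology.

 Let $\cJ$ be a nonempty family of small stable subsets closed under
binary unions and the operation $T\longmapsto T^+$.
 We show by induction on $|\cJ|$ that $M(\bigcup\cJ)$ is acyclic.
 The family of all small stable subsets then gives the proposition.

 If $\cJ$ is countable, choose a cofinal sequence $T_k\in\cJ$ with
$T_k^+\subset T_{k+1}$.
 The complexes $M(T_k)$ form a tower of surjections that are zero on
cohomology.
 The limit is acyclic by the Milnor exact sequence.

 If $\cJ$ is uncountable, it is the union of a smooth chain of such
families $\cJ_\xi$ of smaller cardinality.
 So $M(\bigcup\cJ)$ is the limit of the well-ordered tower of acyclic
complexes $M(\bigcup\cJ_\xi)$.
 This tower is continuous at limit ordinals, and its maps are surjective
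with acyclic kernels.
 Given a cocycle in the limit, one therefore finds coherent preimages
of its components under the differential by transfinite recursion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first-theorem}]
 Let $P^\bu$ be spliced from the sequences
$0\to Z^n\to P^n\to Z^{n+1}\to0$.
 For $\kappa=\aleph_0$, apply~\cite[Theorem~7.1]{Plce} to their
coproduct.
 For uncountable~$\kappa$, let $B\in\sE^{\perp_1}$.
 By Proposition~\ref{hom-acyclic-prop}, every morphism $Z^n\rarrow B$
extends to~$P^n$.
 Hence $\Ext^1_\sC(Z^{n+1},B)$ embeds into $\Ext^1_\sC(P^n,B)=0$,
and $Z^{n+1}\in\sP$ by Lemma~\ref{double-orthogonal-lemma}.
\end{proof}

\Section{A Converse Theorem and a Counterexample}

 In this section we examine the two assumptions of
Theorem~\ref{first-theorem}.

\begin{thm} \label{converse-theorem}
 Let\/ $\sC$ be a $\kappa$\+accessible additive category with an exact
structure.
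 Assume that $\kappa$\+directed colimits are exact, and that
transfinite compositions of admissible monomorphisms exist and are
admissible monomorphisms.
 Then\/ $\sC$ is locally $\kappa$\+coherent if and only if every\/
$\sP$\+periodic object belongs to\/~$\sP$.
\end{thm}

 For $\kappa=\aleph_0$, the second assumption follows from the first.

\begin{proof}
 In view of Theorem~\ref{first-theorem}, we only need to prove
the ``if''.

 First we check that $\sE$ is closed under extensions.
 Let $S\in\sE$ and let $X=\varinjlim_iX_i$ be a $\kappa$\+directed
colimit.
 Suppose that an extension $Y_i$ of $S$ by $X_i$ splits after
the pushout to~$X$.
 That pushout is the colimit of the pushouts $Y_j$ to the objects $X_j$,
\,$j\ge i$, so the section factors through some~$Y_j$.
 Thus $\varinjlim_i\Ext^1_\sC(S,X_i)\rarrow\Ext^1_\sC(S,X)$ is
injective.
 Now if $0\to U\to V\to S\to0$ is exact with $U$, $S\in\sE$, the five
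lemma shows that $\Hom_\sC(V,{-})$ preserves $\kappa$\+directed
colimits.

 By~\cite[Theorem~2.7]{Plce}, the inherited exact structure on $\sE$
extends to a locally $\kappa$\+coherent exact structure $\sC'$ on
the same additive category.
 Every sequence exact in $\sC'$ is exact in~$\sC$.
 We claim that
\begin{itemize}
\item[($*$)] a short exact sequence $0\to F\to Y\to S\to0$ in $\sC$
with $F\in\sP$ and $S\in\sE$ is exact in~$\sC'$.
\end{itemize}
 Suppose first that $F$ is filtered by $\sE$ in~$\sC'$.
 By Lemma~\ref{cell-lemma}, \,$F$ is a $\kappa$\+directed colimit of
objects $P_T\in\sE$, and the morphisms $P_T\rarrow F$ are admissible
monomorphisms in~$\sC$.
 The colimit of the objects $Y/P_T$ is $S$, so the sequence
$0\to F/P_T\to Y/P_T\to S\to0$ splits for some~$T$.
 Hence the class of our sequence comes from $\Ext^1_\sC(S,P_T)$.
 So the sequence is a pushout of a short exact sequence in~$\sE$, and
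it is exact in~$\sC'$.
 By transfinite induction, it follows that every filtration by $\sE$
in $\sC$ is a filtration in~$\sC'$.
 This proves~($*$) for $F\in\Fil(\sE)$, and adding a complementary
summand to $F$ and $Y$ proves it in general.

 Let $Y\rarrow X$ be an admissible epimorphism in $\sC$ and
$S\rarrow X$ be a morphism with $S\in\sE$.
 Choose a $\kappa$\+pure epimorphism $Q\rarrow Y\times_XS$ from
a coproduct of objects of~$\sE$, and let $K_0$ be the kernel of
$Q\rarrow S$.
 Choose also short exact sequences $0\to K_{n+1}\to Q_n\to K_n\to0$,
\,$n\ge0$, with $Q_n\in\sP$.
 Take their coproduct with $0\to K_0\to Q\to S\to0$ and
$0\to S\to S\to0\to0$.
 It is exact, since a coproduct of admissible monomorphisms is
a transfinite composition of such.
 So $S\oplus\coprod_nK_n$ is $\sP$\+periodic, and $K_0\in\sP$.
 By~($*$) and~(F2), some admissible epimorphism $V\rarrow S$ in $\sE$
factors through~$Q$.
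 Then the composition $V\rarrow S\rarrow X$ lifts to~$Y$.
 By~\cite[Lemma~1.5]{Plce}, the existence of such a lifting for every
$S\rarrow X$ means that $Y\rarrow X$ is an admissible epimorphism
in~$\sC'$.
 Thus $\sC=\sC'$.
\end{proof}

\begin{ex} \label{no-colimits-example}
 For every uncountable regular~$\kappa$, we construct a locally
$\kappa$\+coherent exact category with a $\sP$\+periodic object
outside of~$\sP$.

 Fix a finite field~$k$.
 Call an inverse system $M$ of $k$\+vector spaces on
the ordinal~$\kappa$ a \emph{step system} if, for every limit ordinal
$0<\delta<\kappa$, the map $M(\delta)\rarrow M(\beta)$ is bijective for
all large enough $\beta<\delta$.
 Step systems are closed under kernels, cokernels, and extensions.
 They are also closed under $\kappa$\+directed colimits, since for
a given~$\delta$ one threshold works for a cofinal set of terms of
the diagram.
 Let $\sK$ be the abelian category of inverse systems $X$ with
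an endomorphism~$d$ such that $d^2=0$.
 Let $\sC\subset\sK$ consist of those $X$ whose homology $H(X)$ is
a step system.
 Then $\sC$ is closed under extensions and $\kappa$\+directed colimits.
 The $\kappa$\+presentable objects of $\sK$ are the \emph{small} ones,
which have fewer than~$\kappa$ nonzero elements in total.

 Let $0\to X_1\to X_2\to X_3\to0$ be exact in $\sC$, and let
$Y_2\subset X_2$ be a small subobject, vanishing beyond some $b<\kappa$.
 Put $Y_1=Y_2\cap X_1$ and $Y_3=Y_2/Y_1$.
 Adjoining witnesses in countably many steps, we can enlarge $Y_2$,
keeping it small and zero beyond~$b$, so that the following holds for
$i=1$, $2$,~$3$ and $\beta\le\gamma\le b$.
 The map $H(Y_i)(\beta)\rarrow H(X_i)(\beta)$ is injective, and
$H(Y_i)(\gamma)\rarrow H(Y_i)(\beta)$ is surjective whenever
$H(X_i)(\gamma)\rarrow H(X_i)(\beta)$ is bijective.
 Then $Y_i\in\sC$.
 Hence $\sC$ is locally $\kappa$\+coherent, and $\sE$ consists of its
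small objects.

 The functor from $\sC$ to inverse systems forgetting~$d$ has a right
adjoint, which takes $M$ to $M\oplus M$ with $d(x,y)=(y,0)$.
 So the colimits that exist in $\sC$ are colimits in~$\sK$.
 Let $(F_\alpha)$ be a filtration by $\sE$ in~$\sC$.
 We claim that every $H(F_\alpha)$ has bounded support in~$\kappa$.
 The least counterexample~$\alpha$ would be a limit ordinal.
 Its cofinality would be~$\kappa$, as otherwise one bound would serve
for cofinally many earlier terms.
 So $M=H(F_\alpha)$ is the colimit of a smooth chain
$(M_\xi)_{\xi<\kappa}$ of step systems with bounded supports.
 A closure argument produces a limit ordinal $0<\xi<\kappa$ such that
$M_\zeta(\xi)=0$ for all $\zeta<\xi$, while for cofinally many
$\beta<\xi$ some map $M_\zeta(\beta)\rarrow M(\beta)$, \,$\zeta<\xi$,
is nonzero.
 Then $M_\xi(\xi)=0$ and $M_\xi(\beta)\ne0$ for these~$\beta$, which is
impossible for a step system.

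 Consequently, the constant system $C=k$ with $d=0$ is not in~$\sP$.
 But there is a short exact sequence $0\to C\to P\to C\to0$, where
$P=k\oplus k$ with $d(x,y)=(y,0)$.
 The subobjects of $P$ supported on the initial segments of~$\kappa$
and equal to $P$ there have zero homology, and they form a filtration
of $P$ by $\sE$ in~$\sC$.
\end{ex}

\Section{$\kappa$-Flat Modules and Inverse Systems}

 This section prepares a reduction of the second periodicity theorem
to a question about modules.
 By a ring $R$ we mean a ring with many objects.
 In particular, inverse systems of abelian groups on a poset $I$ are
modules over such a ring, and we write $\Hom_I$ and $\Ext_I$ for them.
 The free generators are the systems~$h_i$ with $h_i(j)=\boZ$ for
$j\le i$ and $h_i(j)=0$ otherwise.
 If $I$ is directed, the constant system $\boZ_I$ is
$\varinjlim_ih_i$, and $\Hom_I(\boZ_I,{-})=\varprojlim_I$.
 Recall that
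\begin{equation} \label{ext-lim}
 \Ext^p_R(\varinjlim\nolimits_iG_i,\,D)\simeq
 \Ext^p_I\bigl(\boZ_I,\,(\Hom_R(G_i,D))_i\bigr)
\end{equation}
for any directed diagram of modules with $\Ext_R^{>0}(G_i,D)=0$
\cite[Th\'eor\`eme~4.2]{Jen}.

 We call a module \emph{$\kappa$\+flat} if it is a $\kappa$\+directed
colimit of projective modules.
 The category of such modules is denoted by $\Flat_\kappa R$.
 The modules from $(\Flat_\kappa R)^{\perp_1}$ are called
\emph{$\kappa$\+cotorsion}.
 Let $\Omega G$ be the kernel of the surjection onto $G$ from the free
module spanned by the elements of~$G$.
 The functor $\Omega$ preserves directed colimits.

\begin{lem} \label{flat-lemma}
 The class\/ $\Flat_\kappa R$ is closed under $\kappa$\+directed
colimits, coproducts, extensions, and the functor\/~$\Omega$.
 It is a locally $\kappa$\+coherent exact category whose
$\kappa$\+presentable objects are projective and whose short exact
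sequences are all $\kappa$\+pure.
 One has\/ $\Ext^{>0}_R(G,D)=0$ if $G$ is $\kappa$\+flat and $D$ is
$\kappa$\+cotorsion.
\end{lem}

\begin{proof}
 Any morphism from a $\kappa$\+presentable module to a projective one
factors through a $\kappa$\+presentable free module.
 By~\cite[Proposition~A.1]{Plce}, it follows that $\Flat_\kappa R$ is
closed under $\kappa$\+directed colimits and is $\kappa$\+accessible,
with projective $\kappa$\+presentable objects.
 It is closed under coproducts, as products of $\kappa$\+directed posets
are $\kappa$\+directed.
 A short exact sequence $0\to W\to M\to\varinjlim_jP_j\to0$ with
projective $P_j$ is the colimit of its pullbacks to the modules~$P_j$,
which split.
 This gives the assertions about extensions and exact sequences.
 Closedness under $\Omega$ is clear, and the last assertion follows
by dimension shifting.
\end{proof}

 Let $\sA$ be an additive category with coproducts and
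$\kappa$\+directed colimits.
 We call an additive functor $F\colon\sA^{\mathsf{op}}\rarrow\Ab$
a \emph{$\kappa$\+cotorsion functor} if it takes coproducts to
products, $\kappa$\+directed colimits to limits, and
$\kappa$\+directed colimits of split short exact sequences to short
exact sequences.

\begin{lem} \label{transfer-lemma}
 For any $\kappa$\+cotorsion functor $F$ and any diagram
$(X_i)_{i\in I}$ in\/ $\sA$ indexed by a poset, the inverse system
$FX=(F(X_i))_{i\in I}$ is $\kappa$\+cotorsion.
\end{lem}

\begin{proof}
 For an inverse system $W$ on $I$, let $W\otimes X\in\sA$ be the object
representing the functor $Y\longmapsto\Hom_I(W,(\Hom_\sA(X_i,Y))_i)$,
if it exists.
 We have $h_i\otimes X=X_i$.
 The category $\sA$ has coproducts and $\kappa$\+directed colimits, so
it is also idempotent-complete.
 Hence $W\otimes X$ exists for all $\kappa$\+flat $W$, and the functor
${-}\otimes X$ preserves coproducts and $\kappa$\+directed colimits.
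 The natural map $F(W\otimes X)\rarrow\Hom_I(W,FX)$ is bijective for
$W=h_i$, and therefore for all $\kappa$\+flat~$W$.
 By Lemma~\ref{flat-lemma}, it follows that $\Hom_I({-},FX)$ is exact
on short exact sequences of $\kappa$\+flat systems.
 Applying this to the sequence defining $\Omega W$, we get
$\Ext^1_I(W,FX)=0$.
\end{proof}

 The next lemma contains the inductive step of the proof of cotorsion
periodicity in~\cite{BCE}.
 The morphisms in the chain need not be injective.

\begin{lem} \label{smooth-lemma}
 Let $G$ be the colimit of a smooth chain of modules
$(G_\alpha)_{\alpha<\tau}$, and let $n\ge0$. \par
\textup{(a)} If\/ $\Ext_R^{>n}(G_\alpha,B)=0$ for all\/~$\alpha$, then\/
$\Ext_R^{>n+1}(G,B)=0$. \par
\textup{(b)} Let\/ $0\to B^m\to D^m\to B^{m+1}\to0$, \,$m\in\boZ$, be
short exact sequences.
 If\/ $\Ext_R^{>n}(G_\alpha,B^m)=0$ and\/ $\Ext_R^{>n}(G,D^m)=0$ for
all\/ $\alpha$ and~$m$, then\/ $\Ext_R^{>n}(G,B^m)=0$ for all~$m$.
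\end{lem}

\begin{proof}
 Let $K_\beta$ be the kernel of $\bigoplus_{\alpha<\beta}G_\alpha\rarrow
\varinjlim_{\alpha<\beta}G_\alpha$.
 These kernels form a filtration of~$K_\tau$.
 The projection identifies $K_{\beta+1}$ with
$\bigoplus_{\alpha<\beta}G_\alpha$, so $K_{\beta+1}/K_\beta\simeq
\varinjlim_{\alpha<\beta}G_\alpha$.
 This is zero or a term of the chain.
 The Eklof lemma for the cosyzygies of $B$ yields
$\Ext_R^{>n}(K_\tau,B)=0$, and (a)~follows.
 In~(b), the group $\Ext_R^{n+1}(G,B^{m+1})$ embeds into
$\Ext_R^{n+2}(G,B^m)$, so it suffices to apply~(a).
\end{proof}

\Section{Colimits of Chains in the Absence of $0^\sharp$}

 For a singular cardinal~$\mu$, Jensen's principle $\square_\mu$
provides closed unbounded subsets $C_\delta\subset\delta$, one for each
limit ordinal $0<\delta<\mu^+$, such that $|C_\delta|<\mu$ and
$C_\epsilon=C_\delta\cap\epsilon$ for every limit point
$\epsilon<\delta$ of~$C_\delta$.
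 We will work under the following hypothesis.
\begin{itemize}
\item[(H)] The principle $\square_\mu$ holds for all singular~$\mu$.
 For all regular cardinals $\aleph_2\le\sigma\le\lambda$, the poset of
subsets of~$\lambda$ of cardinality less than~$\sigma$ has a cofinal
subset of cardinality~$\lambda$.
\end{itemize}
 Hypothesis~(H) holds if $0^\sharp$ does not exist, by Jensen's covering
theorem~\cite[Chapter~18]{Jech}.
 Indeed, successors of singular cardinals are then computed correctly
in $L$, where all the principles $\square_\mu$ hold.
 Also, every subset of~$\lambda$ of cardinality less than~$\sigma$ is
contained in a constructible one of cardinality less than~$\sigma$,
which is bounded in~$\lambda$ and so belongs to~$L_\lambda$.

 Under~(H), every singular strong limit cardinal~$\theta$ satisfies
$2^\theta=\theta^{\cf\theta}=\theta^+$; take $\sigma=(\cf\theta)^{++}$
and $\lambda=\theta^+$.
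 By a theorem of Shelah~\cite{She}, the equality $2^\theta=\theta^+$
for an uncountable~$\theta$ implies $\diamondsuit(\Sigma)$ for every
stationary set $\Sigma\subset\theta^+$ of ordinals whose cofinality
differs from $\cf\theta$.

\begin{thm} \label{chain-theorem}
 Assume\/~\textup{(H)}.
 Let $G$ be the colimit of a diagram of $\kappa$\+flat $R$\+modules
indexed by an ordinal or by a product of two ordinals.
 Then\/ $\Ext^{>0}_R(G,D)=0$ for every $\kappa$\+cotorsion module~$D$.
\end{thm}

 The plan is to realize the colimit as a quotient at stationarily many
places of a filtered $\kappa$\+flat module.
 This is a familiar method in the theory of almost free
modules~\cite{EM}; see~\cite{BS,CS} for related uses.
 We need to carry it out for chains of uncountable cofinality that are
not smooth.

 Let $\nu$~be an infinite regular cardinal.
 For $i\le\nu$, denote by $\boZ_{<i}=\varinjlim_{\beta<i}h_\beta$
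the inverse system on~$\nu$ equal to $\boZ$ below~$i$ and to zero
elsewhere.
 The cardinality of an inverse system is that of the disjoint union
of its terms.

\begin{lem} \label{square-lemma}
 Let\/ $\theta>\nu$ be a singular cardinal satisfying\/
$\square_\theta$.
 Then there is a smooth increasing chain
$(W_\alpha)_{\alpha<\theta^+}$ of inverse systems on\/~$\nu$, with
$W_0=0$ and $|W_\alpha|\le\theta$, such that \par
\textup{(a)} every $W_{\alpha+1}$ is free; \par
\textup{(b)} every quotient $W_{\alpha+1}/W_\alpha$ is isomorphic to\/
$\boZ_{<i}$ for some $i\le\nu$; \par
\textup{(c)} $W_{\delta+1}/W_\delta\simeq\boZ_{<\nu}$ for all\/ $\delta$
in a stationary set\/ $\Sigma\subset\theta^+$ of ordinals of
cofinality\/~$\nu$.
\end{lem}

\begin{proof}
 Let $(C_\delta)$ be a $\square_\theta$\+sequence.
 There is an ordinal $\eta<\theta$ of cofinality~$\nu$ for which the set
$\Sigma_0=\{\delta\mid\otp C_\delta=\eta\}$ is stationary.
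 Fix a strictly increasing continuous map $c\colon\nu+1\rarrow\eta+1$
with $c(\nu)=\eta$.
 Let $X$ be the set of all~$\delta$ such that $\otp C_\delta=
c(\ell_\delta)$ for some limit ordinal $0<\ell_\delta\le\nu$.
 For $\delta\in X$ and $i<\ell_\delta$, let $f_\delta(i)$ be
the element of $C_\delta$ whose predecessors in $C_\delta$ have order
type~$c(i)$.
 The map $f_\delta\colon\ell_\delta\rarrow\delta$ is increasing,
continuous, and cofinal.
 By the coherence of the square sequence,
\begin{equation} \label{coherence}
 f_\delta(i)\in X\quad\text{and}\quad f_{f_\delta(i)}=f_\delta|_i
 \qquad\text{for every limit ordinal $0<i<\ell_\delta$}.
\end{equation}
 For distinct $\delta$, $\epsilon\in X$, let $\Delta(\delta,\epsilon)$
be the length of the longest common initial segment of $f_\delta$
and~$f_\epsilon$.
 Then $\Delta(\delta,\epsilon)\le\ell_\delta$ and
$\Delta(\delta,\epsilon)<\nu$.
 For $\beta<\nu$, define an equivalence relation on $X$ by putting
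$\delta\sim_\beta\epsilon$ if $\delta=\epsilon$ or
$\Delta(\delta,\epsilon)\ge\beta$.
 To a subset $Y\subset X$ we assign the inverse system
$$
 W(Y)(\beta)=\ker\bigl(\boZ[Y]\rarrow\boZ[Y/{\sim_\beta}]\bigr),
 \qquad\beta<\nu,
$$
whose transition maps are inclusions.
 Put $W_\alpha=W(X\cap\alpha)$.
 For $\delta\in X\setminus Y$, the coefficient of~$\delta$ gives
an isomorphism
\begin{equation} \label{one-point}
 W(Y\cup\{\delta\})/W(Y)\simeq\boZ_{<i},\qquad
 i=\sup\nolimits_{\epsilon\in Y}(\Delta(\delta,\epsilon)+1).
\end{equation}
 This proves~(b).

 If $\nu$~is uncountable, then (c)~holds with $\Sigma=\Sigma_0$
by~\eqref{coherence}.
 If $\nu=\omega$, consider the ordinals~$\delta$ with the following
property: every finite sequence in~$\delta$ that begins some
$f_\epsilon$ also begins some $f_\epsilon$ with $\epsilon<\delta$.
 They form a closed unbounded set, and we let $\Sigma$ be its
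intersection with~$\Sigma_0$.

 To prove~(a), call $\delta\in X\setminus Y$ \emph{tame over $Y$} if
$Y$ is empty or $\Delta(\delta,{-})$ attains a maximum on~$Y$.
 In this case the quotient~\eqref{one-point} is free.
 Tameness is preserved when one element other than~$\delta$ is added
to~$Y$.

 Any $\delta\in X$ is tame over $X\cap[0,\alpha]$ for every
$\alpha<\delta$.
 Otherwise the supremum of $\Delta(\delta,{-})$ on this set is
a limit ordinal $0<i\le\ell_\delta$ that is not attained.
 For every $j<i$ we have $f_\delta(j)=f_\epsilon(j)<\alpha$ for
some $\epsilon\le\alpha$.
 Hence $i<\ell_\delta$ and $f_\delta(i)\le\alpha$.
 By~\eqref{coherence}, the supremum is attained at $f_\delta(i)$,
a contradiction.

 Now we show by induction on $\gamma<\theta^+$ that, for every
$\alpha\le\gamma$, the set $X\cap(\alpha,\gamma]$ has a well-ordering
in which each element is tame over the union of its predecessors and
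$X\cap[0,\alpha]$.
 For $\alpha=0$, this gives a filtration of $W_{\gamma+1}$ by free
systems, proving~(a).
 As $X$ consists of limit ordinals, we can assume that $\gamma>\alpha$
is a limit ordinal.
 Let $\alpha=\gamma_0<\gamma_1<\dotsb$ enumerate
$\{\alpha\}\cup(C_\gamma\setminus\alpha)$.
 The interval $(\alpha,\gamma]$ is partitioned into the intervals
$(\gamma_\xi,\gamma_{\xi+1}]$ and certain single points, namely
$\gamma$~and the limit points of $C_\gamma$ above~$\alpha$.
 Let $A$ be the set of these single points that belong to~$X$.
 Order each set $X\cap(\gamma_\xi,\gamma_{\xi+1}]$ by the induction
assumption, and concatenate these sets and the points of $A$ in
the natural order.
 All the elements outside of $A$ are then tame as required.

 Suppose that $A$ is nonempty.
 We have $C_\epsilon=C_\gamma\cap\epsilon$ for each of the single
points~$\epsilon$, and the values of~$c$ at the nonzero limit ordinals
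form a closed set.
 Therefore $A$ has a largest element~$\epsilon^*$.
 Move $\epsilon^*$ to the beginning of the ordering.
 It is tame there, as we have shown above.
 The elements outside of $A$ gain at most one predecessor and stay tame.
 For any other $\epsilon\in A$, the sequence $f_\epsilon$ is an initial
segment of~$f_{\epsilon^*}$.
 So $\Delta(\epsilon,\epsilon^*)=\ell_\epsilon$ is as large as possible,
and $\epsilon$~is now tame, too.
\end{proof}

 The following lemma is Shelah's standard diamond argument
(see~\cite[Chapter~XII]{EM}).

\begin{lem} \label{diamond-lemma}
 Let $W$ be the union of a smooth increasing chain
$(W_\alpha)_{\alpha<\theta^+}$ of inverse systems on\/ $\nu\le\theta$,
with $W_0=0$ and $|W_\alpha|\le\theta$.
 Let $M$ be an inverse system with $|M|\le\theta$ and\/
$\Ext_\nu^1(W_\alpha,M)=0$ for all\/~$\alpha$.
 If\/ $\diamondsuit(\Sigma)$ holds and\/
$\Ext_\nu^1(W_{\delta+1}/W_\delta,M)\ne0$ for all\/ $\delta\in\Sigma$,
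then\/ $\Ext_\nu^1(W,M)\ne0$.
\end{lem}

\begin{proof}
 The diamond provides maps of sets $g_\delta\colon W_\delta\rarrow M$,
\,$\delta\in\Sigma$, such that every map $W\rarrow M$ restricts to
$g_\delta$ for some~$\delta$.
 We build a smooth increasing chain of extensions
$0\to M\to N_\alpha\to W_\alpha\to0$ on the termwise Cartesian products
$M\times W_\alpha$.
 Suppose that $N_\alpha$ is given.
 If $\alpha\in\Sigma$ and $s=(g_\alpha,\mathrm{id})$ is a morphism
$W_\alpha\rarrow N_\alpha$, choose a morphism
$\phi\colon W_\alpha\rarrow M$ that does not extend to~$W_{\alpha+1}$.
 It exists by the long exact sequence of Ext.
 Otherwise, let $s$~be any splitting and $\phi=0$.
 Identify $N_\alpha$ with $M\oplus W_\alpha$ using the splitting
$s-\phi$.
 Put $N_{\alpha+1}=M\oplus W_{\alpha+1}$, and identify its underlying
set with $M\times W_{\alpha+1}$ over $W_{\alpha+1}$, extending
the identification given on~$N_\alpha$.
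 In the first case, $s$~does not extend to a splitting
of~$N_{\alpha+1}$.
 So the union of the $N_\alpha$ is a nonsplit extension of $W$ by~$M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chain-theorem}]
 For a chain $(G_i)_{i<\nu}$, we argue by induction on~$\nu$, for all
$R$ and $D$ at once.
 Passing to a cofinal subchain, we can assume that $\nu$~is an infinite
regular cardinal.
 The functor $\Hom_R({-},D)$ on $\Flat_\kappa R$ is
$\kappa$\+cotorsion.
 By Lemma~\ref{transfer-lemma}, so is the inverse system
$M=(\Hom_R(G_i,D))_{i<\nu}$.
 In view of~\eqref{ext-lim}, we have to show that
$\Ext_\nu^{>0}(\boZ_{<\nu},M)=0$.
 The induction assumption gives $\Ext_\nu^{>0}(\boZ_{<i},M)=0$ for
$i<\nu$, and Lemma~\ref{smooth-lemma}(a) gives
$\Ext_\nu^{>1}(\boZ_{<\nu},M)=0$.

 Choose a singular strong limit cardinal~$\theta$ greater than $\kappa$,
$\nu$, and $|M|$, with $\cf\theta\ne\nu$.
 Take $W_\alpha$ and $\Sigma$ from Lemma~\ref{square-lemma}.
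 Then $\diamondsuit(\Sigma)$ holds, and
$$
 \Ext_\nu^1(W_\alpha,M)\simeq\Ext_\nu^2(W_{\alpha+1}/W_\alpha,M)=0.
$$
 The union $W$ of the free systems $W_{\alpha+1}$ is $\kappa$\+flat,
so $\Ext_\nu^1(W,M)=0$.
 Lemma~\ref{diamond-lemma} now forces $\Ext_\nu^1(\boZ_{<\nu},M)=0$.

 Next consider a diagram $(G_{i,j})$ indexed by $\nu\times\rho$, and
put $G_j=\varinjlim_iG_{i,j}$.
 Let $\sA$ be the category of $\nu$\+indexed chains of $\kappa$\+flat
modules.
 By the case already proved, $\Ext_R^{>0}(G_j,D)=0$, and
$\Hom_R(\varinjlim({-}),D)$ is a $\kappa$\+cotorsion functor on~$\sA$.
 By Lemma~\ref{transfer-lemma}, the system
$M'=(\Hom_R(G_j,D))_{j<\rho}$ is $\kappa$\+cotorsion.
 Hence $\Ext_R^p(G,D)\simeq\Ext_\rho^p(\varinjlim_jh_j,M')=0$ for
$p>0$, by~\eqref{ext-lim} and the case of one chain again.
\end{proof}

\Section{The Second Periodicity Theorem}

\begin{thm} \label{second-theorem}
 Assume that $\kappa<\aleph_\omega$ or that\/ \textup{(H)} holds
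(for example, $0^\sharp$ does not exist).
 Let\/ $\sC$ be a locally $\kappa$\+coherent exact category with
coproducts, $\sK$ be an exact category, and\/
$\iota\colon\sC\rarrow\sK$ be an exact functor preserving coproducts
and $\kappa$\+directed colimits.
 Put\/ $\sB=\iota(\sC_{<\kappa})^{\perp_1}$ and\/
$\sD=\iota(\sC)^{\perp_1}$ in\/~$\sK$.
 Then every acyclic complex in\/ $\sK$ with terms in\/ $\sD$ and
cocycles in\/ $\sB$ has cocycles in\/~$\sD$.
 In particular, if\/ $0\rarrow B\rarrow D\rarrow B\rarrow0$ is exact
with $B\in\sB$ and $D\in\sD$, then $B\in\sD$.
\end{thm}

\begin{exs}
 (1)~For $\kappa=\aleph_0$, coproducts always exist in~$\sC$.
 Taking for~$\iota$ the canonical embedding
of~\cite[Theorem~6.3]{Plce}, one recovers~\cite[Theorem~7.6]{Plce}.

 (2)~Let $\sK=\sC$.
 The theorem says that an acyclic complex of injective objects with
cocycles in $(\sC_{<\kappa})^{\perp_1}$ is contractible.
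 In particular, a $\kappa$\+pure acyclic complex of
$\kappa$\+pure-injective objects is contractible in any
$\kappa$\+accessible additive category with coproducts.

 (3)~For the inclusion $\Flat_\kappa R\rarrow\Modr R$, the class $\sB$
consists of all modules.
 This case is the next proposition, and the general one will be deduced
from it.
\end{exs}

\begin{prop} \label{module-prop}
 Assume that $\kappa<\aleph_\omega$ or that\/ \textup{(H)} holds.
 Then every acyclic complex of $\kappa$\+cotorsion modules has
$\kappa$\+cotorsion modules of cocycles.
\end{prop}

 Let the complex be spliced from the sequences
$0\to B^m\to D^m\to B^{m+1}\to0$.
 Given a diagram of projective modules indexed by a directed poset $I$,
we denote by $G_J$ its colimit over a directed subset $J\subset I$.
 The assignment $J\longmapsto G_J$ takes directed unions to colimits.

\begin{proof}[Proof of Proposition~\ref{module-prop} for
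$\kappa=\aleph_n$]
 Every infinite directed poset is the union of a smooth chain of
directed subsets of smaller cardinality~\cite[Lemma~1.6]{AR}.
 By Lemma~\ref{smooth-lemma}(a) and induction on~$n$, it follows that
$G_J$ has projective dimension at most~$n$ when $|J|<\aleph_n$.
 For any directed $I$, the module $\Omega^nG_I$ is
the $\kappa$\+directed colimit of the projective modules $\Omega^nG_J$
over the small directed subsets~$J$.
 So $\Ext_R^{>n}(G_I,D^m)=0$.
 By Lemma~\ref{smooth-lemma}(b) and induction on $|I|$, we obtain
$\Ext_R^{>n}(G_I,B^m)=0$ for all $I$ and~$m$.
 For a $\kappa$\+flat module $G$, dimension shifting now gives
$\Ext_R^1(G,B^m)\simeq\Ext_R^{n+1}(G,B^{m-n})=0$.
\end{proof}

 In general, we have to choose the smooth chain with more care.
 The array of subsets in the next proof is a usual application of
the square principle, similar to the Jensen matrices of~\cite{FM}.
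 Given a cardinal~$\lambda$, we call a subset of a poset
\emph{$\lambda$\+decomposable} if it is the union of an increasing
family of $\kappa$\+directed subsets of cardinality less than~$\lambda$,
indexed by an ordinal or by a product of two ordinals.

\begin{lem} \label{poset-lemma}
 Assume\/~\textup{(H)}, and let $\kappa\ge\aleph_2$.
 Then every $\kappa$\+directed poset $I$ of infinite
cardinality\/~$\lambda$ is the union of a smooth chain of\/
$\lambda$\+decomposable subsets.
\end{lem}

\begin{proof}
 Write $I=\{x_\alpha\mid\alpha<\lambda\}$.
 If $\lambda\le\kappa$, choose $y_\alpha\in I$ above $x_\beta$ for all
$\beta\le\alpha$ and above $y_\beta$ for all $\beta<\alpha$.
 The subsets $\{x_\beta,y_\beta\mid\beta\le\alpha\}$ have largest
elements, and they show that $I$ itself is $\lambda$\+decomposable.

 Let $\lambda>\kappa$.
 For a regular cardinal $\chi\ge\kappa$, every subset of $I$ of
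cardinality at most~$\chi$ lies in a $\kappa$\+directed subset of
cardinality at most~$\chi$.
 Indeed, by~(H), adjoining $\chi$~elements suffices to bound all its
small subsets, and one repeats this $\kappa$~times.
 Hence we can build an increasing chain of $\kappa$\+directed subsets
$J_\alpha\ni x_\alpha$, \,$\alpha<\lambda$, with $|J_\alpha|\le\chi$ if
$\lambda=\chi^+$ for a regular~$\chi$, and with
$|J_\alpha|\le(|\alpha|+\kappa)^+$ if $\lambda$~is a limit cardinal.
 In both cases, $I$ is again $\lambda$\+decomposable.

 It remains to consider $\lambda=\mu^+$, where $\mu>\kappa$ is singular.
 Put $\nu=\cf\mu$.
 Choose an increasing sequence $(\mu_i)_{i<\nu}$ of regular cardinals
greater than $\kappa$ and~$\nu$ with supremum~$\mu$, and
a $\square_\mu$\+sequence $(C_\delta)$.
 Write every $\alpha<\lambda$ as an increasing union of subsets
$A_{\alpha,i}$, \,$i<\nu$, such that $|A_{\alpha,i}|\le\mu_i$, and
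$C_\alpha\subset A_{\alpha,i}$ whenever $C_\alpha$ is defined and
$|C_\alpha|\le\mu_i$.
 By recursion, choose $\kappa$\+directed subsets $J_{\alpha,i}\subset I$
of cardinality at most~$\mu_i$ with
$$
 J_{\alpha,i}\supset\{x_\alpha\}\cup\bigcup\nolimits_{j<i}J_{\alpha,j}
 \cup\bigcup\nolimits_{\beta\in A_{\alpha,i}}J_{\beta,i}.
$$
 For $\beta<\alpha$, we have $J_{\beta,i}\subset J_{\alpha,i}$ for all
large enough~$i$.
 So the subsets $J_\alpha=\bigcup_iJ_{\alpha,i}$ increase
with~$\alpha$.
 The subsets $J_{<\delta}=\bigcup_{\alpha<\delta}J_\alpha$, for the limit
ordinals $0<\delta<\lambda$, form a smooth chain with union~$I$.
 We check that they are $\lambda$\+decomposable.

 It suffices to find a cofinal subset $A\subset\delta$ and $i_0<\nu$
such that $J_{\beta,i}\subset J_{\alpha,i}$ for all $\beta<\alpha$ in
$A$ and $i\ge i_0$.
 If $\cf\delta>\omega$, let $A$ be the set of limit points of
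$C_\delta$ below~$\delta$, and choose $i_0$ with
$|C_\delta|\le\mu_{i_0}$.
 Then $\beta\in C_\delta\cap\alpha=C_\alpha\subset A_{\alpha,i}$, as
needed.
 If $\cf\delta=\omega$, take a cofinal subset
$A=\{\alpha_0<\alpha_1<\dotsb\}$.
 For uncountable~$\nu$, a suitable $i_0$ exists since $A$ is countable.
 For $\nu=\omega$, we argue directly.
 Choose $i_1<i_2<\dotsb$ such that $J_{\alpha_{n-1},i}\subset
J_{\alpha_n,i}$ for $i\ge i_n$.
 Then $J_{<\delta}$ is the union of the increasing sequence of
subsets~$J_{\alpha_n,i_n}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{module-prop}
under\/~\textup{(H)}]
 We can assume that $\kappa\ge\aleph_2$.
 Call a module $G$ \emph{good} if $\Ext_R^{>0}(G,B^m)=0$ for all~$m$.

 The colimit $G$ of any chain $(G_i)_{i<\nu}$ of good $\kappa$\+flat
modules is good.
 This is proved by induction on~$\nu$, the zero and successor cases
being trivial.
 For a limit ordinal~$\nu$, the modules $\varinjlim_{j<i}G_j$,
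\,$i<\nu$, form a smooth chain of good modules with colimit~$G$.
 By Theorem~\ref{chain-theorem}, we have $\Ext_R^{>0}(G,D^m)=0$, so
Lemma~\ref{smooth-lemma}(b) applies with $n=0$.
 The same holds for a diagram of good $\kappa$\+flat modules indexed by
$\nu\times\rho$, by induction on~$\rho$.
 For a successor~$\rho$, the colimit is that of a chain.
 For a limit~$\rho$, apply Theorem~\ref{chain-theorem} and
Lemma~\ref{smooth-lemma}(b) to the smooth chain of colimits over
$\nu\times j$, \,$j<\rho$.

 Now we prove by induction on $\lambda=|I|$ that $G_I$ is good for
every $\kappa$\+directed poset~$I$.
 If $I$ is finite, then $G_I$ is projective.
 Otherwise, the induction assumption and the previous paragraph show
that $G_J$ is good for every $\lambda$\+decomposable subset
$J\subset I$.
 By Lemma~\ref{poset-lemma}, \,$G_I$ is the colimit of a smooth chain
of good modules.
 As $G_I$ is $\kappa$\+flat, Lemma~\ref{smooth-lemma}(b) applies once
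more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second-theorem}]
 Let $D^\bu$ be spliced from the sequences
$0\to B^m\to D^m\to B^{m+1}\to0$ in $\sK$, with $B^m\in\sB$ and
$D^m\in\sD$.
 By~(F3), the functors $\Hom_\sK(\iota({-}),D^m)$ on $\sC$ are
$\kappa$\+cotorsion.
 Write an object $X\in\sC$ as a $\kappa$\+directed colimit of objects
$S_i\in\sC_{<\kappa}$, \,$i\in I$.
 The complexes $\Hom_\sK(\iota S_i,D^\bu)$ are acyclic, because
$B^m\in\sB$.
 By Lemma~\ref{transfer-lemma}, they form an acyclic complex of
$\kappa$\+cotorsion inverse systems on~$I$.
 By Proposition~\ref{module-prop}, its systems of cocycles are
$\kappa$\+cotorsion.
 The constant system $\boZ_I$ is $\kappa$\+flat, so the functor
$\Hom_I(\boZ_I,{-})$ preserves the acyclicity of this complex.
 In other words, $\Hom_\sK(\iota X,D^\bu)$ is acyclic.
 Hence every morphism $\iota X\rarrow B^{m+1}$ lifts to $D^m$, and
$\Ext^1_\sK(\iota X,B^m)$ embeds into $\Ext^1_\sK(\iota X,D^m)=0$.
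\end{proof}

\Section{Example: Failure above a Strongly Compact Cardinal}

 In this section we assume that every $\kappa$\+complete filter on
any set extends to a countably complete ultrafilter.
 This holds whenever $\kappa$~is greater than or equal to a strongly
compact cardinal.

\begin{thm} \label{failure-theorem}
 Under this assumption, there are a commutative domain $R$ of
cardinality~$\kappa$ and a short exact sequence of $\kappa$\+flat
$R$\+modules\/ $0\rarrow B\rarrow D\rarrow B\rarrow0$ in which $D$ is
$\kappa$\+cotorsion and $B$ is not.
 So the conclusion of Theorem~\ref{second-theorem} fails for\/
$\sC=\Flat_\kappa R$, both with\/ $\sK=\Modr R$ and with\/ $\sK=\sC$.
\end{thm}

 Large cardinals were used in~\cite[Section~5]{CS} to make projective
modules $\lambda$\+pure-injective for some~$\lambda$.
 The next lemma is in the same spirit.
 It is important for us that it puts no bound on the size of the ring.

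\begin{lem} \label{ultrapower-lemma}
 Let a monoid $N$ act on a set $X$ by injective maps.
 Then the\/ $\boZ[N]$\+module\/ $W=\boZ[X]$ is $\kappa$\+cotorsion.
\end{lem}

\begin{proof}
 Let $0\to W\to M\to\varinjlim_{j\in J}P_j\to0$ be exact, where $J$ is
$\kappa$\+directed and the $P_j$ are projective.
 Then $M$ is the colimit of its pullbacks $M_j$ to the modules~$P_j$,
and there are retractions $r_j\colon M_j\rarrow W$.
 The subsets $\{j\mid j\ge j_0\}$ generate a $\kappa$\+complete filter
on~$J$.
 Extend it to a countably complete ultrafilter~$\cU$.
 An element of $M$ is represented by coherent elements $m_j\in M_j$,
\,$j\ge j_0$, and we send it to the class of $(r_j(m_j))_j$.
 This defines a morphism $M\rarrow W^J/\cU$ extending the diagonal
embedding of~$W$.
 It remains to split the diagonal embedding.

 There are only countably many finite sequences of integer
coefficients, so countable completeness gives
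$W^J/\cU\simeq\boZ[X^J/\cU]$.
 Since $N$ acts on $X$ by injective maps, it preserves the set of
nonconstant elements of $X^J/\cU$.
 Their span is a submodule complementary to~$W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{failure-theorem}]
 Order the group $\Gamma=\bigoplus_{\alpha<\kappa}\boZ e_\alpha$ by
the sign of the last nonzero coefficient.
 Let $N$ be its monoid of nonnegative elements, and put $R=\boZ[N]$.
 We write $t^\gamma$ for the monomial corresponding to
$\gamma\in\Gamma$.
 The $R$\+module $G=\boZ[\Gamma]$ is the union of the increasing chain
of free submodules $t^{-e_\alpha}R$, \,$\alpha<\kappa$, so it is
$\kappa$\+flat.
 No nonzero element of $R$ is divisible by all the monomials.
 Hence $\Hom_R(G,R)=0$, the module $G$ is not projective, and
$\Ext^1_R(G,\Omega G)\ne0$.

 Take the direct sum of the sequence $0\to G\to G\to0\to0$ and
the sequences $0\to\Omega^{n+1}G\to F_n\to\Omega^nG\to0$, \,$n\ge0$,
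where the $F_n$ are free.
 It has the required form, with
$$
 B=\bigoplus\nolimits_{n\ge0}\Omega^nG,\qquad
 D=G\oplus\bigoplus\nolimits_{n\ge0}F_n.
$$
 Both modules are $\kappa$\+flat by Lemma~\ref{flat-lemma}.
 The module $D$ is $\kappa$\+cotorsion by
Lemma~\ref{ultrapower-lemma}, while $\Ext^1_R(G,B)\ne0$.
 Finally, $B\in\sB$, since the $\kappa$\+presentable objects of
$\Flat_\kappa R$ are projective.
\end{proof}

\begin{cor}
 The assertion that the conclusion of Theorem~\ref{second-theorem} holds
for all regular cardinals~$\kappa$ is consistent with ZFC, if ZFC is
consistent.
 It is not provable in ZFC, if the existence of a strongly compact
cardinal is consistent.
 Its negation implies that\/ $0^\sharp$ exists.
\end{cor}

\begin{proof}
 Combine Theorems~\ref{second-theorem} and~\ref{failure-theorem}, and
recall that $0^\sharp$ does not exist in~$L$.
\end{proof}

\bigskip
\begin{thebibliography}{99}

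\bibitem{AR}
 J.~Ad\'amek, J.~Rosick\'y.
 Locally presentable and accessible categories.
 London Math.\ Soc.\ Lecture Note Series~189, Cambridge University
Press, 1994.

\bibitem{BCE}
 S.~Bazzoni, M.~Cort\'es-Izurdiaga, S.~Estrada.
 Periodic modules and acyclic complexes.
 \textit{Algebr.\ Represent.\ Theory} \textbf{23}, 2020.
 \texttt{arXiv:1704.06672}

\bibitem{BHP}
 S.~Bazzoni, M.~Hrbek, L.~Positselski.
 Fp\+projective periodicity.
 \textit{J.\ Pure Appl.\ Algebra} \textbf{228}, 2024.
 \texttt{arXiv:2212.02300}

\bibitem{BS}
 S.~Bazzoni, J.~\v Saroch.
 Enochs Conjecture for cotorsion pairs and more.
 \texttt{arXiv:2303.08471}

\bibitem{BG}
 D.~J.~Benson, K.~R.~Goodearl.
 Periodic flat modules, and flat modules for finite groups.
 \textit{Pacific J.\ Math.} \textbf{196}, 2000.

\bibitem{CS}
 M.~Cort\'es-Izurdiaga, J.~\v Saroch.
 The cotorsion pair generated by the Gorenstein projective modules and
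$\lambda$\+pure-injective modules.
 \texttt{arXiv:2104.08602}

\bibitem{EM}
 P.~C.~Eklof, A.~H.~Mekler.
 Almost free modules: Set-theoretic methods.
 Revised edition, North-Holland, 2002.

\bibitem{FM}
 M.~Foreman, M.~Magidor.
 A very weak square principle.
 \textit{J.\ Symbolic Logic} \textbf{62}, 1997.

\bibitem{Jech}
 T.~Jech.
 Set theory.
 Third edition, Springer, 2003.

\bibitem{Jen}
 C.~U.~Jensen.
 Les foncteurs d\'eriv\'es de $\varprojlim$ et leurs applications en
th\'eorie des modules.
 Lecture Notes in Math.~254, Springer, 1972.

\bibitem{KG}
 I.~Kaperonis, K.~Golfis.
 On strongly FP\+injective accessibility and weakly FP\+projective
periodicity.
 \texttt{arXiv:2610.38859}

\bibitem{MRV}
 M.~Makkai, J.~Rosick\'y, L.~Vok\v r\'\i nek.
 On a fat small object argument.
 \textit{Adv.\ Math.} \textbf{254}, 2014.

\bibitem{Neem}
 A.~Neeman.
 The homotopy category of flat modules, and Grothendieck duality.
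 \textit{Invent.\ Math.} \textbf{174}, 2008.

\bibitem{Pgen}
 L.~Positselski.
 Generalized periodicity theorems.
 \texttt{arXiv:2301.00708}

\bibitem{Plce}
 L.~Positselski.
 Locally coherent exact categories.
 \textit{Appl.\ Categ.\ Structures} \textbf{32}, 2024.
 \texttt{arXiv:2311.02418}

\bibitem{PR}
 L.~Positselski, J.~Rosick\'y.
 Covers, envelopes, and cotorsion theories in locally presentable
abelian categories and contramodule categories.
 \textit{J.\ Algebra} \textbf{483}, 2017.

\bibitem{PS}
 L.~Positselski, J.~\v St\!'ov\'\i\v cek.
 Flat quasi-coherent sheaves as directed colimits, and quasi-coherent
cotorsion periodicity.
 \texttt{arXiv:2212.09639}

\bibitem{SarSt}
 J.~\v Saroch, J.~\v St\!'ov\'\i\v cek.
 Singular compactness and definability for $\Sigma$\+cotorsion and
Gorenstein modules.
 \textit{Selecta Math.} \textbf{26}, 2020.

\bibitem{She}
 S.~Shelah.
 Diamonds.
 \textit{Proc.\ Amer.\ Math.\ Soc.} \textbf{138}, 2010.

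\bibitem{Sto0}
 J.~\v St\!'ov\'\i\v cek.
 Deconstructibility and the Hill Lemma in Grothendieck categories.
 \textit{Forum Math.} \textbf{25}, 2013.

\bibitem{Sto}
 J.~\v St\!'ov\'\i\v cek.
 On purity and applications to coderived and singularity categories.
 \texttt{arXiv:1412.1615}

\end{thebibliography}

\end{document}
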